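\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}\newcommand{\Pp}{\mathbb P}
\newcommand{\Pt}{\widetilde{\mathbb P}}\newcommand{\Et}{\widetilde{\mathbb E}}
\newcommand{\eps}{\varepsilon}\newcommand{\HS}{\mathrm{HS}}
\newcommand{\cH}{\mathcal H}\newcommand{\cV}{\mathcal V}\newcommand{\cZ}{\mathcal Z}

\begin{document}

\title{Fast dynamo action in every moment for randomized ABC flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the resistive induction equation on the three-torus, driven by the randomized Arnold--Beltrami--Childress (ABC) flow. For every amplitude and every $p>0$, however small, we prove that the $p$-th moment of the magnetic field grows exponentially at small resistivity. As the resistivity vanishes, the normalised rate is at least half the top Lyapunov exponent of the flow, and the exponential cost in probability of growth at this rate tends to zero. The same holds for all homogeneous, time-reversible renewing flows with finitely many modes that satisfy a bracket condition. The proof rests on a delocalisation principle for growing magnetic fields.
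\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ABC flows
\[
u(x,y,z)=(\mathsf A\sin z+\mathsf C\cos y,\ \mathsf B\sin x+\mathsf A\cos z,\ \mathsf C\sin y+\mathsf B\cos x)
\]
on $\T^3=\R^3/(2\pi\Z)^3$ are the classical candidates for a fast dynamo \cite{CG}. Each is a sum of three helical shears. Coti Zelati and Navarro-Fern\'andez \cite{CZNF} let these shears act in turn, with random amplitudes and phases. They proved that the resulting flow mixes exponentially and amplifies magnetic fields in a perfect conductor, and they left the resistive case open. That case is the subject of this paper.

\subsection{Fast dynamos}
In a fluid with velocity $u$ and resistivity $\kappa>0$, the magnetic field solves
\begin{equation}\label{eq:ind}
\partial_tB+(u\cdot\nabla)B-(B\cdot\nabla)u=\kappa\Delta B,\qquad \nabla\cdot B=0.
\end{equation}
A dynamo is \emph{fast} if its exponential growth rate stays positive as $\kappa\to0$. Stretching alone does not guarantee this. The flow also folds the field, and after a time of order $|\log\kappa|$ diffusion cancels oppositely directed layers.

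Fast dynamos on $\T^3$ were found only recently. There are Lipschitz examples \cite{CZSV1,Niebel}, a smooth random example due to Rowan \cite{Rowan2}, and an open set of smooth autonomous examples due to Coti Zelati, Sorella and Villringer \cite{CZSV2}. Each starts from a flow designed so that the cancellations can be controlled. Rowan \cite{Rowan2} asks for a general theory in which randomness by itself prevents them.

\subsection{Moments of the magnetic field}
Consider a random flow that is renewed after each cycle. Let $S^n$ be the solution operator of \eqref{eq:ind} over $n$ cycles, acting on the space $\cH$ of mean-free, divergence-free $L^2$ fields. By submultiplicativity,
\[
\Gamma_\kappa(p)=\lim_{n\to\infty}\frac1n\log\E\|S^n\|_{\cH\to\cH}^p=\inf_n\frac1n\log\E\|S^n\|_{\cH\to\cH}^p ,\qquad p>0.
\]
The ratio $\Gamma_\kappa(p)/p$ decreases to the almost sure growth rate as $p\downarrow0$.

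The mean field and the two-point correlation satisfy closed linear equations, on which the classical theory is built \cite{Kaz,MRS,GB}. However, growth of the first or second moment may be caused by exponentially rare realisations. Small moments detect this, but they satisfy no closed equation.

A prediction for typical growth comes from replacing $u$ by a random linear velocity field, as in Zeldovich, Ruzmaikin, Molchanov and Sokoloff \cite{ZRMS} and Chertkov, Falkovich, Kolokolov and Vergassola \cite{CFKV}. For time-reversible statistics the predicted rate is $\lambda_1/2$, where $\lambda_1$ is the top Lyapunov exponent of the flow. The linear approximation breaks down after a time of order $|\log\kappa|$, when distant parts of the field begin to interfere. We recover $\lambda_1/2$ as a lower bound for the true equation, in infinite time, for every moment.

\subsection{The random flows and main results}
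Fix $U>0$. On each interval $[3n,3n+3)$, the \emph{randomized ABC flow} of \cite{CZNF} is given by the fields
\begin{gather*}
\mathsf A\,(\sin(z+\alpha),\cos(z+\alpha),0),\qquad \mathsf B\,(0,\sin(x+\beta),\cos(x+\beta)),\\
\mathsf C\,(\cos(y+\gamma),0,\sin(y+\gamma)),
\end{gather*}
in this order, each for one unit of time. The amplitudes are uniform in $[-U,U]$, the phases are uniform in $[0,2\pi)$, and all are independent and drawn afresh in each cycle. All rates in this paper are measured per cycle.

\begin{theorem}\label{thm:abc}
Let $u$ be the randomized ABC flow, with any $U>0$. Then $\lambda_1>0$. For all $p_0,\eps>0$ there is $\kappa_0>0$ such that, for $0<\kappa\le\kappa_0$, $p\ge p_0$ and every nonzero $B_0\in\cH$, the solution of \eqref{eq:ind} satisfies
\[
\limsup_{n\to\infty}\frac1{pn}\log\E\|B(3n)\|_{L^2}^p\ge\frac{\lambda_1}2-\eps .
\]
\end{theorem}

This is a case of a general criterion. Let $\cV_1,\dots,\cV_N$ be finite-dimensional subspaces of the Lie algebra $\mathfrak g$ of real, mean-free, divergence-free trigonometric polynomial vector fields. A \emph{cycle} is a point $\omega=(u_1,\dots,u_N)$ of $\Omega_0=\cV_1\times\dots\times\cV_N$, whose entries act in turn for unit time. Successive cycles are independent with law $\Pp_0$, and $\Pp$ is the product law. We write $f^n$ for the flow map after $n$ cycles and $\lambda_1\ge\lambda_2\ge\lambda_3$ for its Lyapunov exponents. Our hypotheses are as follows.
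\begin{itemize}
\item[(H1)] $\Pp_0$ has compact support, is invariant under translations of $\T^3$, and dominates a positive multiple of Lebesgue measure near $0$.
\item[(H2)] The spaces $\cV_j$ generate the Lie algebra $\mathfrak g$.
\item[(H3)] $\lambda_2=0$.
\end{itemize}
Hypothesis (H3) holds if the law is time-reversible, that is, invariant under $(u_1,\dots,u_N)\mapsto(-u_N,\dots,-u_1)$. Indeed, $f^n$ and its inverse then have the same law, so $\lambda_1=-\lambda_3$.

\begin{theorem}\label{thm:gen}
Assume \textup{(H1)--(H3)}. Then $\lambda_1>0$, and for every $p\in(0,1]$
\begin{equation}\label{eq:main}
\liminf_{\kappa\to0}\Gamma_\kappa(p)\ge\frac{p\lambda_1}2 .
\end{equation}
Whenever $\Gamma_\kappa(p)$ is finite, $\limsup_n\frac1n\log\E\|S^nB_0\|^p=\Gamma_\kappa(p)$ for every nonzero $B_0\in\cH$.
\end{theorem}

\begin{corollary}\label{cor}
Assume \textup{(H1)--(H3)} and let $\eps>0$. For every sufficiently small $\kappa>0$ the following hold.
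\begin{enumerate}
\item For all large $n$, $\ \Pp\big(\|S^n\|_{\cH\to\cH}\ge e^{(\lambda_1/2-\eps)n}\big)\ge e^{-\eps n}$.
\item There is a stationary ergodic law $\mathbb Q_\kappa$ for the cycles, with relative entropy at most $\eps$ per cycle with respect to $\Pp$, such that $\lim_n\frac1n\log\|S^n\|_{\cH\to\cH}\ge\lambda_1/2-\eps$ holds $\mathbb Q_\kappa$-almost surely.
\end{enumerate}
\end{corollary}

These results fall short of almost sure fast dynamo action under $\Pp$ itself. That statement requires $p\to0$ before $\kappa\to0$, whereas we take the limits in the other order. We do not prove that they commute.

Let us describe the proof. As noted in \cite{Rowan2}, the obstacle between mean growth and typical growth is concentration. A concentrated field can have a large expected amplification and yet be destroyed by almost every realisation. We show that a field which has been growing is very unlikely to be concentrated. There are three steps.

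First, the evolution restricted to a thin tube around a single trajectory cannot amplify. This follows from Yomdin's theory \cite{Yom}. Klapper and Young \cite{KY} used that theory, with the stochastic Lagrangian formula, to bound dynamo rates from above. Here it is a tool for a lower bound, much as dispersion along a single orbit is used in \cite{Ana}.

Second, with overwhelming probability only boundedly many cells feed an unusually large amount of energy into any given tube. A broad--narrow recursion, in the spirit of Bourgain and Guth \cite{BG}, then shows that no tube amplifies a field that is at a record of its growth.

Third, the mechanism of \cite{ZRMS} multiplies the expected energy by about $e^{\lambda_1n}$, using about $e^{\lambda_1n}$ tubes. As no tube can contribute much more than its share, this gain is attained with probability $e^{-o(n)}$.

\subsection*{Organisation of the paper}
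Section \ref{sec:prelim} contains preliminary results and fixes the constants. Section \ref{sec:deloc} proves the two delocalisation estimates. Theorem \ref{thm:gen} and Corollary \ref{cor} are proved in Section \ref{sec:growth}, and Theorem \ref{thm:abc} in Section \ref{sec:abc}.

\section{Random dynamics and preliminary results}\label{sec:prelim}

We assume (H1)--(H3) until Section \ref{sec:abc}. From now on $x,y$ denote points of $\T^3$.

\subsection{The resistive propagator}
Set $h=\sqrt\kappa\le1$. Let $\|\cdot\|$ be the $L^2$ norm and $\|B\|_s=\|(1-h^2\Delta)^{s/2}B\|$. We let $S^n$ act on all of $L^2(\T^3;\mathbb C^3)$ through the first equation in \eqref{eq:ind}. It also acts termwise on square-summable sequences of fields, which we still call fields. We use three standard facts.

\emph{The stochastic Lagrangian formula} (see for instance \cite{KY,CZNF}). For a volume-preserving diffeomorphism $g$, write $g_*B=(Dg\,B)\circ g^{-1}$. Let $\phi_n$ be the flow of $d\phi=u\,dt+\sqrt2h\,dw$ after $n$ cycles, where $w$ is a Brownian motion. Then
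\begin{equation}\label{eq:FK}
S^nB=\E_w\,(\phi_n)_*B .
\end{equation}
There is a constant $\Lambda\ge e$ such that $|D\phi_n^{\pm1}|\le\Lambda^n$, and hence $\|S^n\|\le\Lambda^n$. Spatial derivatives of $\phi_n$ of any fixed order grow at most exponentially in $n$, uniformly in $w$ and $h$. For fixed $n$, we have $\phi_n-f^n=O(h\sup|w|)$, together with all derivatives in $x$ and in the cycles.

\emph{Smoothing.} Energy estimates show that the one-cycle operator $S$ satisfies, uniformly in $h$,
\begin{equation}\label{eq:smooth}
\|SB\|_s+\|S^*B\|_s\le C_s\|B\|.
\end{equation}

\emph{Semiclassical measures} \cite{GMMP}, \cite[Chapter 5]{Zw}. Let $B^h$ be divergence-free with $\|B^h\|_1$ bounded as $h\to0$. Along a subsequence it has a semiclassical measure $\mu$. This is a nonnegative matrix-valued measure on $\T^3\times\R^3$, with $\mu\xi=0$ and total trace $\lim\|B^h\|^2$. Multiplication by $\chi(x)$ and application of $\psi(hD)$ multiply $\mu$ by $|\chi|^2$ and $|\psi|^2$. Under \eqref{eq:ind} it evolves by
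\[
\partial_t\mu+u\cdot\nabla_x\mu-(Du^{T}\xi)\cdot\nabla_\xi\mu=Du\,\mu+\mu\,Du^T-2|\xi|^2\mu .
\]
Diagonalising $\operatorname{Re}\mu$, we view it as a positive measure on triples $(x,\xi,v)$, with $v$ a real unit vector and $\xi\cdot v=0$. Let $x_t$ be the trajectory of $x$ and $A_t$ the derivative of the flow along it. A triple then evolves by $\xi_t=A_t^{-T}\xi$ and $v_t=A_tv$, and at time $t$ it carries the energy
\begin{equation}\label{eq:energy}
|v_t|^2\exp\Big(-2\int_0^t|\xi_{t'}|^2\,dt'\Big).
\end{equation}

\subsection{Jets of the flow}
For $\omega\in\Omega_0^m$, let $f_\omega$ be the flow map of these $m$ cycles. For a variation $\dot\omega$, put $Y_{\dot\omega}=(Df_\omega)^{-1}\partial_{\dot\omega}f_\omega$. This is a time integral of pull-backs of fields in the spaces $\cV_j$, so it is mean-free and divergence-free.

\begin{lemma}\label{lem:jets}
For each $k\ge1$ there are $m\ge1$ and a closed ball in $\Omega_0^m$, with centre $\omega_*$, with the following properties. We have $f_{\omega_*}=\mathrm{id}$, and on the ball $\Pp_0^m$ dominates a positive multiple of Lebesgue measure. For every $\omega$ in the ball and all distinct $x_1,\dots,x_k\in\T^3$, the map
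\[
\dot\omega\mapsto\big(Y_{\dot\omega}(x_i),DY_{\dot\omega}(x_i)\big)_{i\le k}\in(\R^3\times\mathfrak{sl}_3)^k
\]
is onto.
\end{lemma}

It matters that the ball does not depend on how close the points are.

\begin{proof}
The flow maps of small cycles with one nonzero entry generate a group, in which inverses are obtained by changing signs. Consider the $C^\infty$-closed span of the pull-backs $g^*V$, with $g$ in this group and $V\in\bigcup\cV_j$. It is invariant under the group, hence under brackets with each $V$. By (H2) it contains $\mathfrak g$.

Take a word realising $g$, then a zero cycle, then a word realising $g^{-1}$. Its flow map is the identity, and varying the middle cycle gives $Y=g^*V$. Concatenating such words, we find $\omega_*$ for which the fields $Y_{\dot\omega}$ approximate any given finite subset of $\mathfrak g$ as well as we wish in $C^{9k+4}$. The same then holds for all nearby $\omega$. We apply this to a basis $\{Z_j\}$ of the fields in $\mathfrak g$ with frequencies in $[-3k,3k]^3$.

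If surjectivity fails, a nonzero linear functional $\nu$ of the $k$ jets annihilates every $Y_{\dot\omega}$. View $\nu$ as a vector-valued distribution, and let $a(\eta)$ be the Fourier coefficients of its curl. Then $a(\eta)=\sum_iP_i(\eta)e^{-i\eta\cdot x_i}$ with $\deg P_i\le2$. In each variable, $a$ is therefore annihilated by a product of $3k$ operators of the form $(\text{shift}-z)$ with $|z|=1$. Inverting these one at a time gives
\[
|a(\eta)|\le C_k(1+|\eta|)^{9k}a_*,\qquad a_*=\max_{\eta\in[0,3k]^3}|a(\eta)|,
\]
with $C_k$ independent of the points. Thus $|\nu(Y)|\le C_ka_*\|Y\|_{C^{9k+4}}$ for every mean-free, divergence-free $Y$. Also $a_*\le C_k\max_j|\nu(Z_j)|$. If each $Z_j$ is close enough to some $Y_{\dot\omega}$, we obtain $a_*\le a_*/2$. So $\nu$ annihilates all mean-free, divergence-free fields. Such fields have arbitrary jets at finitely many points, which is a contradiction.
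\end{proof}

\begin{lemma}\label{lem:minor}
For every compact $\mathcal C\subset SL_3(\R)$ there are $m'\ge1$ and $c>0$ such that, for all $x$, the law of $(f^{m'}(x),Df^{m'}(x))$ dominates $c\,\mathrm{Leb}\otimes\mathrm{Haar}|_{\mathcal C}$. Moreover, $\lambda_1>0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:jets} with $k=1$, the map $\omega\mapsto(f_\omega(x),Df_\omega(x))$ is a submersion at $\omega_*$, with value $(x,I)$. Its law thus dominates a multiple of the volume near $(x,I)$, uniformly in $x$. Iterating on the connected manifold $\T^3\times SL_3(\R)$ gives the first claim. In particular Lebesgue measure is ergodic, and the exponents are constant.

If $\lambda_1=0$, Furstenberg's criterion \cite[Section 2.2]{CZNF} provides measurable probability measures $\nu_x$ on the space of directions with $Df^n(x)_\#\nu_x=\nu_{f^n(x)}$, almost surely and for almost every $x$. By the first claim there are $x,y$ with $A_\#\nu_x=\nu_y$ for almost every $A$ near $I$, and hence for all $A$ near $I$. Then $\nu_x$ is invariant under $SL_3(\R)$, which is impossible.
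\end{proof}

We write $\lambda=\lambda_1$. By (H3), the exponents are $\lambda,0,-\lambda$.

\subsection{Blocks, filters and cells}\label{sec:blocks}
Fix $p\in(0,1]$ and $0<\eps<\min\{1,p\lambda\}/100$. We choose constants in the following order.
\begin{enumerate}
\item An integer $q\ge3$ with $\Lambda^{4/(q-1)}\le e^{\eps/4}$.
\item A number $b\ge2\log\Lambda$ such that the derivatives of $\phi_n$ of orders $1,\dots,q$ are bounded by $e^{bn/2}$.
\item An integer $k$ with $2k\eps\ge6b+4\log\Lambda+3$.
\item The integer $m$ and the ball given by Lemma \ref{lem:jets}. We call $\Omega_*$ the concentric ball of half the radius.
\item An integer $m'$, specified in Lemma \ref{lem:block}, and an exponent $s>2\eps^{-1}\log\Lambda$, large enough for Proposition \ref{prop:broad}.
\item A large integer $L$. We set $\ell=m+m'+L\le(1+\eps)L$, $\ \rho=e^{-3\eps L}$ and $r=e^{-2bL}$.
\item A large integer $n_*$. We set $\mathsf T=Ln_*$.
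\item A sufficiently small $h$.
\end{enumerate}
Constants $c,C$ are independent of $L,n_*,h$. Constants $c_L,C_L$ may also depend on $L$.

We group the cycles into \emph{blocks} of length $\ell$, and call the first $m$ cycles of a block its \emph{window}. Under the law $\Pt$, the windows are uniform in $\Omega_*$, the other cycles have law $\Pp_0$, and all are independent. On $n$ blocks we have $\Pt\le C^n\Pp$.

Let $0\le\zeta\le1$ be smooth, equal to $1$ for $|\xi|\le1/2$ and to $0$ for $|\xi|\ge1$. Let $\psi$ be the $2\pi$-periodic function equal to $1-\zeta(\xi/\rho)$ on $[-\pi,\pi]^3$. The \emph{filter} $\Pi=\psi(hD)$ removes the frequencies $\eta$ with $|h\eta|<\rho/2$. It is a combination of translations:
\begin{equation}\label{eq:filter}
\Pi=\sum_{j\in\Z^3}c_j\tau_{hj},\qquad \sum|c_j|\le C,\qquad\sum|c_j|^p\le C\rho^{-3}.
\end{equation}
Let $G_i$ be the solution operator of the $i$-th window and $R_i$ that of the rest of the block. We set
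\[
M_i=\Pi R_iG_i ,
\]
and write $F_i$ for the flow map of the block. The next lemma shows that filtering costs little. Random translations were used to extract Fourier modes in \cite{Rowan1,Rowan2}.

\begin{lemma}\label{lem:compare}
For all $n$, $\ \Et\|M_n\cdots M_1\|_{\cH\to\cH}^p\le e^{10\eps Ln}\,\E\|S^{n\ell}\|_{\cH\to\cH}^p$.
\end{lemma}

\begin{proof}
Replace $\Pt$ by $\Pp$, at the cost of a factor $C^n$. Expand each filter by \eqref{eq:filter}. Moving the translations to the left only translates the cycles, so by (H1) the norm of each resulting product has the law of $\|S^{n\ell}\|$. Since $t\mapsto t^p$ is subadditive, the total cost is $(C\rho^{-3})^n\le e^{10\eps Ln}$.
\end{proof}

Finally, fix a smooth partition of unity $\{\chi_a\}$ on $\T^3$, subordinate to a regular grid. The supports $Q_a$, called \emph{cells}, have diameter at most $r$, and every ball of radius $3r$ meets at most $C$ of them. There are at most $Cr^{-3}$ cells. Two cells are \emph{separated} if their distance is at least $r$. For a word $\sigma=(a_i,\dots,a_{n-1})$, of length $|\sigma|=n-i$, we define the \emph{tube operators}
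\[
D_\sigma=\chi_{a_{n-1}}M_{n-1}\cdots\chi_{a_{i+1}}M_{i+1}\chi_{a_i},\qquad K_\sigma=M_nD_\sigma .
\]

\section{Delocalisation estimates}\label{sec:deloc}

\subsection{A single tube does not amplify}
We need a version of Yomdin's lemma with bounded distortion, in the style of Burguet \cite{Bur}. Call a curve $\gamma:[0,1]\to\R^3$ \emph{admissible} if
\[
0<|\gamma'(0)|\le2r,\qquad \sup|\gamma^{(j)}|\le\tfrac1{10}|\gamma'(0)|\quad\text{for }2\le j\le q .
\]
Such a curve is nearly straight, and its part inside a ball of radius $t$ has length at most $3t$.

\begin{lemma}\label{lem:yomdin}
Let $g$ be the stochastic flow of one block, followed by a translation. Let $\gamma$ be admissible and let $Q$ be a cell. Up to finitely many points, $\{t:g(\gamma(t))\in Q\}$ is covered by at most $e^{\eps L/2}$ intervals, on each of which $g\circ\gamma$ is admissible after an affine reparametrisation.
\end{lemma}

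\begin{proof}
Put $\mathsf L=\Lambda^{2L}$, $v=|\gamma'(0)|$ and $V=(g\circ\gamma)'$. Then $0.9\,v/\mathsf L\le|V|\le1.1\,\mathsf Lv$. Since $e^{bL}v\le2$, the chain rule gives $|V^{(q-1)}|\le C\mathsf Lv$.

Cut $[0,1]$ into equal intervals of length $\delta\simeq c\,\mathsf L^{-2/(q-1)}$. On each of them, the Taylor polynomial $P$ of $V$ of degree $q-2$ satisfies
\[
|(V-P)^{(j)}|\le\tfrac14\delta^{-j}v/\mathsf L,\qquad 0\le j\le q-1 .
\]
In particular $|P|$ is comparable to $|V|$. Unless $|P|$ is constant, cut again at the points where $|P|^2$ is a power of $4$. This gives at most $C\log\mathsf L$ subintervals $I$, on each of which $|P|$ varies by at most a factor $2$. Markov's inequality for polynomials yields
\[
|I|^j\sup_I|V^{(j)}|\le C\min_I|V|,\qquad1\le j\le q-1 .
\]
After cutting each $I$ into $C$ equal parts, this holds with $1/10$ in place of $C$, and it continues to hold on subintervals.

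The curve $g\circ\gamma$ has length at most $3r\mathsf L\ll1$, so it meets at most one lift of $Q$. In each part, keep only the convex hull of the times at which it lies in $Q$. The resulting arc is nearly straight and its endpoints are at most $r$ apart, so it is admissible. The number of arcs is at most $C\mathsf L^{2/(q-1)}\log\mathsf L\le e^{\eps L/2}$.
\end{proof}

Let $J=(1-h^2\Delta)^{-2}$. Its kernel is the periodisation of $(8\pi h^3)^{-1}e^{-|x|/h}$.

\begin{proposition}\label{prop:tube}
For all realisations of the cycles and all nonempty words $\sigma$,
\[
\|JD_\sigma J\|_{\HS}\le Ch^{-3/2}e^{\eps L|\sigma|}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:FK} and \eqref{eq:filter}, $D_\sigma$ is an integral of operators $B\mapsto\Phi_*(\chi B)$ against a measure of total variation at most $C^{|\sigma|}\le e^{\eps L|\sigma|/2}$. Here $\Phi$ is a composition of $|\sigma|-1$ maps as in Lemma \ref{lem:yomdin}, and $0\le\chi\le1_Z$, where $Z$ is the set of points whose orbit visits the cells prescribed by $\sigma$.

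A line parallel to a coordinate axis meets $Z$ inside a segment of length $r$. By Lemma \ref{lem:yomdin}, the image under $\Phi$ of this intersection is covered by $\mathsf N=e^{\eps L|\sigma|/2}$ admissible curves. Its length inside any ball of radius $t$ is thus at most $3t\mathsf N$. Integrating over the lines in the three coordinate directions, we get
\begin{equation}\label{eq:length}
\int_{Z}|D\Phi(y')|\,1_{\{|y'-y|\le t'\}}1_{\{|\Phi(y')-x|\le t\}}\,dy'\le C\,t\,t'^2\,\mathsf N
\end{equation}
for all $x,y,t,t'$. The kernel of $J\Phi_*\chi J$ is bounded by
\[
\mathcal K(x,y)=\int_ZJ(x-\Phi(y'))\,|D\Phi(y')|\,J(y'-y)\,dy' .
\]
Decomposing $J$ dyadically and using \eqref{eq:length} gives $\sup\mathcal K\le Ch^{-3}\mathsf N$. Taking $t,t'$ of order one gives $\iint\mathcal K\le C\mathsf N$. Hence $\iint\mathcal K^2\le Ch^{-3}\mathsf N^2$, and Minkowski's inequality concludes the proof.
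\end{proof}

\subsection{Separated cells decouple}
Let $G_\omega$ be the solution operator of a window $\omega\in\Omega_*$.

\begin{proposition}\label{prop:broad}
If $s$ is large enough in terms of $k$, the following holds. Let $K$ be a Hilbert--Schmidt operator on $L^2$, let $B$ be a field with frequencies in $\{|h\eta|\ge\rho/2\}$, and let $Q_{a_1},\dots,Q_{a_k}$ be pairwise separated. Then
\[
\int_{\Omega_*}\prod_{i=1}^k\|KG_\omega\chi_{a_i}B\|^2\,d\omega\le C_L\big(h^3\|K\|_{\HS}^2\|B\|_s^2\big)^k .
\]
\end{proposition}

\begin{proof}
Use \eqref{eq:FK} in each factor, with independent Brownian motions $w_i$ and flows $\phi^i_\omega$. By Jensen's inequality, it suffices to estimate the integral for fixed paths. The event that some $h\sup|w_i|$ exceeds a small constant $c_L$ has probability $O(h^{3k})$, and on it the trivial bound is enough. We therefore exclude this event.

Expand the Hilbert--Schmidt norm over the rows of $K$, and expand $B$ over the terms of the sequence. It is then enough to prove, for single fields $\Psi_i$ and $B_i$, with $B_i$ satisfying the same frequency restriction as $B$, that
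\begin{equation}\label{eq:multi}
\int_{\Omega_*}\prod_i\big|\langle(\phi^i_\omega)_*\chi_{a_i}B_i,\Psi_i\rangle\big|^2\,d\omega\le C_Lh^{3k}\prod_i\|\Psi_i\|^2\|B_i\|_s^2 .
\end{equation}
Suppose first that all frequencies satisfy $|h\eta|\le R$, where $R\ge1$. We prove \eqref{eq:multi} with $L^2$ norms and an extra factor $R^{C(k)}$. A dyadic decomposition of each $B_i$ then gives the general case.

Expand each $B_i$ in Fourier series, and put $\xi_i=h\eta_i$ and $z=(y_i,\xi_i)_{i\le k}$. The product of the pairings is a finite sum of terms
\[
(Tg)(\omega)=\sum_{\eta_1,\dots,\eta_k}\int e^{i\Theta(\omega,z)/h}\,a(\omega,y)\,g(z)\,dy,\qquad
\Theta=\sum_i\xi_i\cdot(\phi_\omega^i)^{-1}(y_i).
\]
Here $g$ is a product of components of $\overline{\Psi_i(y_i)}$ and $\widehat B_i(\eta_i)$. The amplitude $a$ is smooth, and it vanishes unless $x_i=(\phi_\omega^i)^{-1}(y_i)\in Q_{a_i}$ for all $i$. We include in $a$ a cutoff in $\omega$, equal to $1$ on $\Omega_*$ and supported in the ball of Lemma \ref{lem:jets}.

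We have $\partial_{\dot\omega}\Theta=-\sum_i\xi_i\cdot Y^i(x_i)$, where $Y^i=(D\phi^i_\omega)^{-1}\partial_{\dot\omega}\phi^i_\omega$ is $C^1$-close to $Y_{\dot\omega}$. The derivative of $-\partial_{\dot\omega}\Theta$ in a direction $(\dot x_i,\dot\xi_i)_i$ is
\begin{equation}\label{eq:hess}
\sum_i\big(\dot\xi_i\cdot Y^i(x_i)+\xi_i\cdot DY^i(x_i)\dot x_i\big).
\end{equation}
The points $x_i$ are $r$-separated. By Lemma \ref{lem:jets} and compactness, we can choose $|\dot\omega|\le C_L$ so that $Y_{\dot\omega}(x_i)=\dot\xi_i/|\dot\xi_i|$ and $DY_{\dot\omega}(x_i)$ is the trace-free part of $\xi_i\otimes\dot x_i/(|\xi_i||\dot x_i|)$, with the convention $0/0=0$. Then \eqref{eq:hess} is at least $\frac12\sum_i(|\dot\xi_i|+|\xi_i||\dot x_i|)$.

Since $|\xi_i|\ge\rho/2$, the least singular value of $D_z\nabla_\omega\Theta$ is at least $c_L$ on the support of $a$. All derivatives of $\nabla_\omega\Theta$ are $O_L(R)$. We now follow H\"ormander's argument \cite{Hor}. Split $g$ into at most $C_LR^{9k}$ pieces, supported in balls of radius $c_L/R$. For $z,z'$ in one such ball,
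\[
|\nabla_\omega\Theta(\omega,z)-\nabla_\omega\Theta(\omega,z')|\ge c_L|z-z'|
\]
on the support of the amplitude, while all $\omega$-derivatives of this difference are at most $C_LR|z-z'|$. Integration by parts bounds the kernel of $T^*T$ by
\[
C_LR^{C(k)}\big(1+|y-y'|/h+|\eta-\eta'|\big)^{-6k-1}.
\]
Schur's test gives $\|T\|^2\le C_LR^{C(k)}h^{3k}$, as required.
\end{proof}

\section{Growth of moments: proof of Theorem \ref{thm:gen}}\label{sec:growth}

\subsection{Growth in the mean}
Call a point $x$ \emph{tame} for a block with flow map $F$ if
\[
|DF(x)|\le e^{(\lambda+2\eps)L}\quad\text{and}\quad|DF(x)^{-1}|\le e^{(\lambda+2\eps)L}.
\]
The following lemma is the computation of \cite{ZRMS}, arranged so that the frequency returns to a fixed range.

\begin{lemma}\label{lem:block}
Let $|v|=1$, $\xi\cdot v=0$ and $\rho/2\le|\xi|\le e^{\eps L}$. Let $\mathcal E$ be the energy \eqref{eq:energy} of $(x,\xi,v)$ after one block. Let $\mathcal G$ be the event that $x$ is tame and the final covector has length in $[\rho,2\rho]$. Then $\Et[1_{\mathcal G}\mathcal E]\ge c_L$. If $\rho\le|\xi|\le2\rho$, then $\Et[1_{\mathcal G}\mathcal E]\ge c\,e^{(\lambda-6\eps)L}$.
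\end{lemma}

\begin{proof}
The group $SL_3(\R)$ acts transitively on the manifold of pairs of nonzero vectors $(\xi',v')$ with $\xi'\cdot v'=0$. The window moves $(\xi/|\xi|,v)$ within a fixed compact subset of this manifold. By Lemma \ref{lem:minor} we can choose $m'$ so that, after $m'$ further cycles, the joint law of the position $x'$ and the pair $(\xi',v')$ dominates a positive multiple of the volume on $\{1/2\le|\xi'|,|v'|\le3\}$.

Let $A_j$ be the derivative at $x'$ of the next $j$ cycles. By the multiplicative ergodic theorem \cite{Rue}, applied to $A_j$ and $A_j^{-T}$, the following holds for large $L$ with probability at least $1/2$, when $x'$ is uniform. There is an orthonormal basis $e_1,e_2,e_3$ such that
\[
\big|\log|A_je_i|-\lambda_ij\big|\le\eps L,\qquad\big|\log|A_j^{-T}e_i|+\lambda_ij\big|\le\eps L\qquad(0\le j\le L).
\]
In this case $x$ is tame. Put $\vartheta=\rho/|\xi|\in[e^{-4\eps L},2]$. In this basis, consider the pairs with
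\begin{gather*}
1\le\xi'_1\le\tfrac32,\qquad\tfrac1{20}\le\xi_2'\,e^{\eps L}/\vartheta\le\tfrac1{10},\qquad 1.3\le\xi_3'\,|A_L^{-T}e_3|/\vartheta\le1.7,\\
1\le v_2'\le\tfrac32,\qquad|v_3'|\le\tfrac12 .
\end{gather*}
They have volume at least $c\,\vartheta^2e^{-(\lambda+2\eps)L}$. They satisfy $|A_L^{-T}\xi'|\in[\vartheta,2\vartheta]$, so $\mathcal G$ occurs. They also satisfy $|A_j^{-T}\xi'|\le6e^{2\eps L}$ for all $j\le L$.

The constraint $\xi'\cdot v'=0$ gives $|v_1'|\ge c\,\vartheta e^{-\eps L}$, and therefore $|A_Lv'|\ge c\,\vartheta e^{(\lambda-2\eps)L}$. Altogether,
\[
\Et[1_{\mathcal G}\mathcal E]\ge c\,\vartheta^4e^{(\lambda-6\eps)L}\exp\big(-CLe^{4\eps L}|\xi|^2\big).
\]
As $\rho=e^{-3\eps L}$, both claims follow.
\end{proof}

Consider $n_*$ consecutive blocks, numbered from $1$. Let $\mathcal T$ be the random set of words $(a_0,\dots,a_{n_*-1})$ such that, for each $i\le n_*-2$, some point of $Q_{a_i}$ is tame for $F_{i+1}$ and is mapped by it into $Q_{a_{i+1}}$.

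If a cell contains a tame point $x$, its image lies within $Cr$ of an ellipsoid whose semi-axes are $r$ times the singular values of $DF(x)$. This is because $e^{bL}r^2\le r$. Since $\det DF=1$, the product of the singular values exceeding $1$ is at most $\max\{|DF(x)|,|DF(x)^{-1}|\}$. The image thus meets at most $Ce^{(\lambda+2\eps)L}$ cells, and for large $n_*$
\begin{equation}\label{eq:count}
\#\mathcal T\le e^{(\lambda+3\eps)\mathsf T}.
\end{equation}

Call a nonzero field $B$ \emph{regular} if it is divergence-free, has frequencies in $\{|h\eta|\ge\rho/2\}$, and satisfies $\|B\|_s\le\frac12e^{s\eps L}\|B\|$. Define
\[
X(B)=\|B\|^{-2}\min\Big\{\|M_{n_*}\cdots M_1B\|^2,\ \sum_{\sigma\in\mathcal T}\|K_\sigma B\|^2\Big\}\le\Lambda^{4\mathsf T}.
\]

\begin{proposition}\label{prop:mean}
For $h$ small enough, every regular $B$ satisfies $\Et X(B)\ge e^{(\lambda-8\eps)\mathsf T}$.
\end{proposition}

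\begin{proof}
Otherwise there are counterexamples $B^h$ of norm one, with $h\to0$ and with a semiclassical measure $\mu$. By regularity, $\mu$ gives mass at least $3/4$ to $\{\rho/2\le|\xi|\le e^{\eps L}\}$.

Fix the cycles. Let $\mathcal E$ be the energy \eqref{eq:energy} after $n_*$ blocks, multiplied by $\psi^2$ at the end of each block. Let $x_i$ be the position after $i$ blocks. The two terms in the definition of $X(B^h)$ converge to
\[
\int\mathcal E\,d\mu\qquad\text{and}\qquad\int\mathcal E\sum_{\sigma\in\mathcal T}\prod_i\chi_{a_i}(x_i)^2\,d\mu .
\]
The second limit is the smaller one, since $\sum_a\chi_a^2\le1$.

Suppose that the event $\mathcal G$ of Lemma \ref{lem:block} occurs in every block. Then all factors $\psi^2$ equal $1$. Every word with a nonzero product belongs to $\mathcal T$, so the sum is at least $C^{-n_*}$. By Fatou's lemma, and Lemma \ref{lem:block} applied in each block,
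\[
\liminf_{h\to0}\Et X(B^h)\ge c_L\big(c\,e^{(\lambda-6\eps)L}\big)^{n_*-1}>e^{(\lambda-8\eps)\mathsf T},
\]
provided that $L$, and then $n_*$, are large. This is a contradiction.
\end{proof}

\subsection{From one record to the next}
We start the filtered evolution from band-limited white noise. Let $B_0$ be the sequence formed by an orthonormal basis of the divergence-free fields with frequencies in $\{\rho\le|h\eta|\le1\}$, normalised so that $\|B_0\|=1$. There are at least $ch^{-3}$ such modes, so every Hilbert--Schmidt operator $K$ satisfies
\begin{equation}\label{eq:white}
\|KB_0\|\le Ch^{3/2}\|KJ\|_{\HS}.
\end{equation}
Set $B_n=M_n\cdots M_1B_0$, and let $\mathcal F_n$ be generated by the first $n$ blocks. By \eqref{eq:smooth},
\begin{equation}\label{eq:Hs}
\|B_n\|_s\le C\Lambda^{2L}\|B_{n-1}\|.
\end{equation}
Put $\mathsf D=(\lambda-9\eps)\mathsf T/2\ge4\eps\mathsf T$. Define the record times and the events
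\[
T_j=\min\{n\ge0:\|B_n\|\ge e^{j\mathsf D}\},\qquad E_j=\{T_l\le T_{l-1}+n_*\text{ for }1\le l\le j\}.
\]
Thus $T_0=0$ and $E_j\in\mathcal F_{T_j}$. On $E_j$ the field $B_{T_j}$ is regular. For $j=0$ this is clear. For $j\ge1$ it follows from \eqref{eq:Hs}, because $\|B_{T_j-1}\|\le\|B_{T_j}\|$ and $s\eps>2\log\Lambda$.

\begin{proposition}\label{prop:records}
With $\theta=e^{-24\eps\mathsf T}$, we have $\Pt(E_{j+1})\ge\theta\,\Pt(E_j)$ for all $j\ge0$.
\end{proposition}

\begin{proof}
We argue by induction on $j$, so we may assume that
\begin{equation}\label{eq:induct}
\Pt(E_l)\le\theta^{-(j-l)}\Pt(E_j),\qquad l\le j.
\end{equation}

\emph{Step 1: few cells are heavy.} Let $0\le l<j$, $d=j-l$ and $\tau=(d+1)n_*$. On $E_l$, consider times with $T_l\le i$ and $i+2\le n\le T_l+\tau$, and a word $\sigma=(a_{i+1},\dots,a_{n-1})$. Call the cell $a$ \emph{heavy} for $(i,n,\sigma)$ if
\[
\|K_{(a,\sigma)}B_i\|>e^{2\eps L\tau}\|B_i\|_s .
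\]
Let $\mathcal B_l\subset E_l$ be the event that some $(i,n,\sigma)$ has $k$ pairwise separated heavy cells.

We can write $K_{(a,\sigma)}=KG_{i+1}\chi_a$, with $K=M_nD_\sigma\Pi R_{i+1}$. By \eqref{eq:smooth}, the operators $M_nJ^{-1}$ and $J^{-1}\Pi R_{i+1}$ have norm at most $C_L$. Proposition \ref{prop:tube} then gives $h^{3/2}\|K\|_{\HS}\le C_Le^{\eps L\tau}$.

Fix $i-T_l$, $n-T_l$, $\sigma$ and $k$ separated cells. Given $\mathcal F_{T_l}$, the window $G_{i+1}$ is independent of $K$ and $B_i$. By Proposition \ref{prop:broad} and Markov's inequality, these $k$ cells are all heavy with conditional probability at most $C_Le^{-2k\eps L\tau}$. The number of choices is at most $\tau^2(Cr^{-3})^{\tau+k}\le C_Le^{(6b+1)L\tau}$. By the choice of $k$, for large $n_*$,
\[
\Pt(\mathcal B_l)\le(e\Lambda^4)^{-(d+1)\mathsf T}\,\Pt(E_l).
\]
Let $\mathcal B=\bigcup_{l<j}\mathcal B_l$. Summing over $l$ and using \eqref{eq:induct}, we obtain
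\begin{equation}\label{eq:bad}
\Lambda^{4\mathsf T}\,\Pt(\mathcal B)\le\Pt(E_j).
\end{equation}

\emph{Step 2: no tube is amplified.} We work on $E_j\setminus\mathcal B$, with $n=T_j+n_*$. For $i\le T_j$, let $\mathsf m_i$ be the maximum of $\|K_\sigma B_i\|$ over all words $\sigma=(a_i,\dots,a_{n-1})$.

Let $T_l\le i<T_{l+1}$ with $l<j$, and put $d=j-l$. Then $n\le T_l+(d+1)n_*$. For each $\sigma=(a_{i+1},\dots,a_{n-1})$,
\[
K_\sigma B_{i+1}=\sum_aK_{(a,\sigma)}B_i .
\]
No $k$ heavy cells are pairwise separated, so at most $Ck\le e^{\eps L}$ cells are heavy. By \eqref{eq:Hs} and the definition of $T_{l+1}$, we have $\|B_i\|_s\le C_Le^{(l+1)\mathsf D}$. Treating the heavy cells and the others separately, we get
\[
\mathsf m_{i+1}\le e^{\eps L}\mathsf m_i+C_L\,e^{2\eps(d+1)\mathsf T}e^{(j-d+1)\mathsf D}.
\]
By \eqref{eq:white} and Proposition \ref{prop:tube}, $\mathsf m_0\le C_Le^{\eps(j+1)\mathsf T}$. Each value of $d$ accounts for at most $n_*$ times $i$, and these satisfy $T_j-i\le dn_*$. Iterating, and using $\mathsf D\ge4\eps\mathsf T$, we find
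\[
\mathsf m_{T_j}\le C_Le^{\eps(2j+1)\mathsf T}+C_Ln_*\sum_{d\ge1}e^{\eps(3d+2)\mathsf T}e^{(j-d+1)\mathsf D}\le e^{6\eps\mathsf T}e^{j\mathsf D}\le e^{6\eps\mathsf T}\|B_{T_j}\| ,
\]
when $n_*$ is large, uniformly in $j$.

\emph{Step 3: the next record.} Let $X=X(B_{T_j})$, computed with the $n_*$ blocks that follow $T_j$. On $E_j\setminus\mathcal B$, Step 2 and \eqref{eq:count} give $X\le e^{(\lambda+15\eps)\mathsf T}$. On $E_j\setminus E_{j+1}$ we have $X\le e^{2\mathsf D}$, since otherwise $\|B_{T_j+n_*}\|\ge e^{(j+1)\mathsf D}$. Proposition \ref{prop:mean} and \eqref{eq:bad} now yield
\[
e^{(\lambda-8\eps)\mathsf T}\Pt(E_j)\le\Et[X1_{E_j}]\le e^{(\lambda-9\eps)\mathsf T}\Pt(E_j)+e^{(\lambda+15\eps)\mathsf T}\Pt(E_{j+1})+\Pt(E_j).
\]
For large $n_*$ this gives $\Pt(E_{j+1})\ge\theta\,\Pt(E_j)$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Positivity of $\lambda_1$ is part of Lemma \ref{lem:minor}. By Proposition \ref{prop:records}, $\Pt(E_j)\ge\theta^j$, and $T_j\le jn_*$ on $E_j$. Hence for each $j\ge1$ there is $n_j\le jn_*$ with
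\[
\Et\|B_{n_j}\|^p\ge\frac{(\theta e^{p\mathsf D})^j}{jn_*}.
\]
Since $\theta e^{p\mathsf D}\ge e^{(p\lambda/2-29\eps)\mathsf T}>1$, we have $n_j\to\infty$ and
\[
\limsup_{n\to\infty}\frac1n\log\Et\|B_n\|^p\ge(p\lambda/2-29\eps)L .
\]
Lemma \ref{lem:compare} gives $\Gamma_\kappa(p)\ge(p\lambda/2-39\eps)/(1+\eps)$ for all small $\kappa$. As $\eps$ is arbitrary, \eqref{eq:main} follows.

We turn to the statement on initial data. Fix $\kappa$ with $\Gamma_\kappa(p)$ finite, complexify $\cH$, and put
\[
\Phi_n=\E\|S^n\|^p_{\cH\to\cH},\qquad\varphi_n(B)=\E\|S^nB\|^p/\Phi_n,\qquad\cZ=\{B\in\cH:\varphi_n(B)\to0\}.
\]
Since $\Phi_n\ge e^{n\Gamma_\kappa(p)}$, it suffices to prove that $\cZ=\{0\}$. The functions $\varphi_n$ are subadditive, translation invariant and bounded by $\|B\|^p$. So $\cZ$ is a closed, translation-invariant subspace, and it contains the Fourier components of its elements.

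Let $S_\omega$ be the solution operator of the cycle $\omega$, and let $B\in\cZ$. Then $\E\,\varphi_n(S_\omega B)\le\Lambda^p\varphi_{n+1}(B)\to0$. By equicontinuity, $S_\omega B\in\cZ$ for all $\omega$ near $0$. Take $B$ to be a Fourier mode and differentiate at $\omega=0$ in a direction $V\in\cV_j$. Each Fourier component of the result is a nonzero multiple of the corresponding component of $[V,B]$. Thus $[V,B]\in\cZ$. By (H2), the trigonometric polynomials in $\cZ$ form an ideal of $\mathfrak g\otimes\mathbb C$.

This algebra is simple on translation-invariant ideals. Indeed,
\begin{equation}\label{eq:bracket}
[ae^{i\eta\cdot x},a'e^{i\eta'\cdot x}]=i\big((a\cdot\eta')a'-(a'\cdot\eta)a\big)e^{i(\eta+\eta')\cdot x}.
\end{equation}
As $a\cdot\eta=0$, the right side is injective in $a'$ when $a\cdot\eta'\ne0$. One nonzero mode $ae^{i\eta\cdot x}$ therefore generates both polarisations at every frequency not orthogonal to $a$. Repeating the argument reaches all nonzero frequencies.

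Hence, if $\cZ\ne\{0\}$, it contains every mode. By \eqref{eq:smooth}, for any $\delta>0$ there are finitely many modes $Z_1,\dots,Z_R$ such that
\[
\Phi_{n+1}/\Phi_n\le C\sum_{i\le R}\varphi_n(Z_i)+\delta\qquad\text{for all }n.
\]
Then $\Phi_{n+1}/\Phi_n\to0$, which contradicts the finiteness of $\Gamma_\kappa(p)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We may assume $\eps<\min\{1,\lambda/2\}$. Put $p=\eps/(2\log\Lambda)$, and let $H_n$ be the event in (1). For small $\kappa$, Theorem \ref{thm:gen} gives
\[
e^{p(\lambda-\eps)n/2}\le\Phi_n\le e^{p(\lambda/2-\eps)n}+\Lambda^{pn}\Pp(H_n),
\]
which proves (1).

For (2), use (1) with $\eps'=p\eps/2$ in place of $\eps$. Average $\Pp(\,\cdot\mid H_n)$ over the first $n$ shifts, and take a weak limit $\mathbb Q$, which is stationary. Relative entropy with respect to a product measure is superadditive, convex and lower semicontinuous. So $\mathbb Q$ has entropy rate $\mathsf h\le\eps'$ relative to $\Pp$. The function $\log\|S^n\|$ is subadditive and continuous in the cycles, so the mean growth rate under $\mathbb Q$ is $\mathsf g\ge\lambda/2-\eps'$.

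Both $\mathsf h$ and $\mathsf g$ are averages over the ergodic components of $\mathbb Q$. Some component therefore has $p\mathsf g-\mathsf h\ge p\lambda/2-2\eps'$. Since $\mathsf h\ge0$ and $\mathsf g\le\log\Lambda$, this component has $\mathsf g\ge\lambda/2-\eps$ and $\mathsf h\le\eps$. Kingman's theorem concludes the proof.
\end{proof}

\section{The ABC flow: proof of Theorem \ref{thm:abc}}\label{sec:abc}

We verify (H1)--(H3), writing $(x,y,z)$ again for the coordinates. Here $N=3$, and the planes $\cV_1,\cV_2,\cV_3$ are spanned by the real and imaginary parts of
\[
V_z=(-i,1,0)e^{iz},\qquad V_x=(0,-i,1)e^{ix},\qquad V_y=(1,0,-i)e^{iy},
\]
respectively.

\emph{Hypothesis} (H1). The first shear is $\operatorname{Re}(cV_z)$ with $c=\mathsf Ae^{i\alpha}$. The law of $c$ has density $(2\pi U|c|)^{-1}$ on the disc $|c|\le U$. It is bounded below there, and invariant under the rotations induced by translations of $\T^3$. The other two shears are treated in the same way.

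\emph{Hypothesis} (H2). By \eqref{eq:bracket},
\[
[V_x,[V_y,V_z]]=-(-2+2i,\,-1-3i,\,3+i)\,e^{i(x+y+z)}.
\]
The complexified algebra generated by the $\cV_j$ is invariant under cyclic permutations of the coordinates. The entries of this vector do not all have the same modulus, so it is not proportional to its cyclic shift. Hence the algebra contains both polarisations at the frequency $(1,1,1)$.

By \eqref{eq:bracket} again, bracketing with $V_z$ or $\overline{V_z}$ is injective on the modes of frequency $\eta$ when $(\eta_1,\eta_2)\ne0$. It changes $\eta_3$ by $\pm1$. The analogous statements hold for $V_x$ and $V_y$. These moves connect $(1,1,1)$ to every nonzero frequency.

\emph{Hypothesis} (H3). The law of each shear is symmetric. So the inverse of $f^n$ has the law of $n$ cycles run in the order $\mathsf C,\mathsf B,\mathsf A$. The rotation $(x,y,z)\mapsto(y,x,-z)$ preserves the law of the first shear and exchanges the laws of the other two. It turns this order into $\mathsf B,\mathsf C,\mathsf A$, which is a cyclic shift of the original one. Up to an isometry and one shear at each end, $f^n$ and its inverse therefore have the same law. Thus $\lambda_1=-\lambda_3$, and $\lambda_2=0$ by incompressibility.

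Theorem \ref{thm:gen}, applied with the exponent $\min\{p_0,1\}$, gives the conclusion of Theorem \ref{thm:abc} for that moment. All larger moments follow from Jensen's inequality. \qed

\begin{thebibliography}{99}
\bibitem{Ana} N. Anantharaman, \emph{Entropy and the localization of eigenfunctions}, Ann. of Math. 168 (2008).
\bibitem{BG} J. Bourgain and L. Guth, \emph{Bounds on oscillatory integral operators based on multilinear estimates}, Geom. Funct. Anal. 21 (2011).
\bibitem{Bur} D. Burguet, \emph{SRB measures for $C^\infty$ surface diffeomorphisms}, Invent. Math. 235 (2024).
\bibitem{CFKV} M. Chertkov, G. Falkovich, I. Kolokolov and M. Vergassola, \emph{Small-scale turbulent dynamo}, Phys. Rev. Lett. 83 (1999).
\bibitem{CG} S. Childress and A. D. Gilbert, \emph{Stretch, Twist, Fold: The Fast Dynamo}, Springer, 1995.
\bibitem{CZNF} M. Coti Zelati and V. Navarro-Fern\'andez, \emph{Three-dimensional exponential mixing and ideal kinematic dynamo with randomized ABC flows}, arXiv:2407.18028.
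\bibitem{CZSV1} M. Coti Zelati, M. Sorella and D. Villringer, \emph{A fast dynamo on the three-torus}, arXiv:2603.09861.
\bibitem{CZSV2} M. Coti Zelati, M. Sorella and D. Villringer, \emph{Smooth autonomous fast dynamo action on the three-torus}, arXiv:2609.04153.
\bibitem{GMMP} P. G\'erard, P. A. Markowich, N. J. Mauser and F. Poupaud, \emph{Homogenization limits and Wigner transforms}, Comm. Pure Appl. Math. 50 (1997).
\bibitem{GB} A. D. Gilbert and B. J. Bayly, \emph{Magnetic field intermittency and fast dynamo action in random helical flows}, J. Fluid Mech. 241 (1992).
\bibitem{Hor} L. H\"ormander, \emph{Oscillatory integrals and multipliers on $FL^p$}, Ark. Mat. 11 (1973).
\bibitem{Kaz} A. P. Kazantsev, \emph{Enhancement of a magnetic field by a conducting fluid}, Sov. Phys. JETP 26 (1968).
\bibitem{KY} I. Klapper and L.-S. Young, \emph{Rigorous bounds on the fast dynamo growth rate involving topological entropy}, Comm. Math. Phys. 173 (1995).
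\bibitem{MRS} S. A. Molchanov, A. A. Ruzmaikin and D. D. Sokolov, \emph{Kinematic dynamo in random flow}, Sov. Phys. Usp. 28 (1985).
\bibitem{Niebel} L. Niebel, \emph{A fast dynamo with zero topological entropy}, arXiv:2608.02586.
\bibitem{Rowan1} K. Rowan, \emph{A subsequentially fast dynamo on $\T^3$}, preprint, 2025.
\bibitem{Rowan2} K. Rowan, \emph{An AI-discovered smooth random fast dynamo on $\T^3$}, arXiv:2608.20105.
\bibitem{Rue} D. Ruelle, \emph{Ergodic theory of differentiable dynamical systems}, Publ. Math. IH\'ES 50 (1979).
\bibitem{Yom} Y. Yomdin, \emph{Volume growth and entropy}, Israel J. Math. 57 (1987).
\bibitem{ZRMS} Ya. B. Zel'dovich, A. A. Ruzmaikin, S. A. Molchanov and D. D. Sokoloff, \emph{Kinematic dynamo problem in a linear velocity field}, J. Fluid Mech. 144 (1984).
\bibitem{Zw} M. Zworski, \emph{Semiclassical Analysis}, Amer. Math. Soc., 2012.
\end{thebibliography}

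\end{document}
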